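\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Wo}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tP}{\tilde P}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\begin{document}
\title[Multisummable solutions in several space variables]{On the multisummability of formal solutions of linear $q$-difference-differential and partial differential equations with constant coefficients in several space variables}
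\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the summable and multisummable formal power series solutions of an arbitrary linear $q$-difference-differential or partial differential equation with constant coefficients, in any number of space variables. They are exactly the integrals of exponential solutions against measures on a ramified characteristic variety which vanish, or decay at prescribed rates, in explicit sectors. This gives a necessary and sufficient condition on general Cauchy data. For evolution equations with a homogeneous symbol of any order we also extend the theorem of Lutz, Miyake and Sch\"afke to all dimensions: the solution is summable if and only if the datum is a superposition of plane waves satisfying the one-dimensional continuation and growth condition.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to decide for which data the formal power series solution of
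\begin{equation}\label{eq:CP}
\left\{
\begin{array}{l}
P(\partial_{m,t},\partial_z)u=0,\\
\partial_{m,t}^nu(0,z)=\varphi_n(z)\quad\text{for } n=0,\dots,p-1,
\end{array}\right.
\end{equation}
is summable or multisummable, when $t\in\CC$ and $z\in\CC^N$ with $N$ arbitrary. Here $P(\lambda,\zeta)$ is a polynomial of degree $p$ in $\lambda$, the data are holomorphic near the origin, and $\partial_{m,t}$ is the moment differentiation attached to
\begin{equation}\label{eq:m}
m(n)=\Gamma(1+\beta n)\,[n]_q!,\qquad \beta\ge0,\quad q\in[0,1),
\end{equation}
where $[n]_q!=\prod_{j=1}^n\frac{1-q^j}{1-q}$. For $\beta=0$ this is the $q$-difference operator $D_{q,t}u=\frac{u(qt)-u(t)}{qt-t}$. For $\beta=1$ and $q=0$ it is $\partial_t$. Other values of $\beta$ correspond to fractional derivatives.

For $N=1$ the subject began with Lutz, Miyake and Sch\"afke \cite{LMS}. They proved that the formal solution of the heat equation is $1$-summable in a direction $d$ if and only if the datum continues to sectors around the two directions $d/2$ and $d/2+\pi$ with exponential growth of order $2$. Equations of higher order were treated by Miyake \cite{Miy}, Balser \cite{B04} and Michalik \cite{M13a,M13b}. The $q$-difference case is due to Ichinobe and Adachi \cite{IA} and to Ichinobe and Michalik \cite{IM}. The results for general $P$ rest on a factorisation by the Puiseux expansions of the roots $\lambda(\zeta)$ at infinity. In \cite{IM} the conditions are shown to be necessary when only the last datum is non-zero and, for several levels, when each term of the resulting decomposition is assumed to be summable.

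For $N\ge2$ there is no such factorisation, and much less is known. The heat equation was studied by Balser and Malek \cite{BM} and by Michalik \cite{M06,M12}, who gave criteria in terms of spherical means of the datum. Sufficient conditions for other classes can be found in \cite{Mal,TY}. The problem of characterising the summable solutions of $\partial_tu=A(\partial_z)u$ through the datum is posed in \cite{M16}. It is solved there, by generalised integral means, for powers of linear and quadratic forms. The same paper shows that no real mean of this kind exists for a homogeneous operator of order greater than $2$. Two new phenomena stand in the way. The symbol $A$ has non-trivial zeros, so summability forces no continuation of the datum itself. Moreover, a single equation can exhibit a continuum of levels even for non-entire data (Example \ref{ex:levels}).

Our main result, Theorem \ref{th:main}, gives a necessary and sufficient condition for every $P$, every $N$, all levels and all admissible multidirections. To describe its simplest case, let $\beta=0$ and $K>1/2$, and let $P$ be monic in $\lambda$ and without multiple factors. Then the formal solution of \eqref{eq:CP} is $K$-summable in a direction $d$ if and only if
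\[
\varphi_n(z)=\int_{P(\lambda,\zeta)=0}\lambda^ne^{z\cdot\zeta}\,d\mu(\lambda,\zeta),\qquad n=0,\dots,p-1,
\]
for a measure $\mu$ with the following two properties, for some $\eps>0$. The function $\exp(\eps|\lambda|^K+\eps|\zeta|)$ is integrable with respect to $|\mu|$, and $\mu$ vanishes where $|\lambda|>1/\eps$ and $|\arg\lambda+d|<\pi/(2K)+\eps$. For $\partial_t$ the sector is wider by $\pi$, and vanishing in it is replaced by exponential decay. Smaller levels are reached through the substitution $\lambda=\sigma^r$. The condition is also equivalent to an inequality for the Taylor coefficients of the data. The proof shows in addition that, after this ramification, every multisummable solution is a sum of summable \emph{solutions}, and that the inhomogeneous equation can always be solved in multisummable series (Theorem \ref{th:split}).

For $\partial_{m,t}u=A(\partial_z)u$ we obtain a second criterion, stated through analytic continuation (Theorem \ref{th:waves}). If $A$ is homogeneous, the solution is summable at the natural level exactly when the datum is a superposition of plane waves $f(\omega\cdot z)$ whose profiles $f$ satisfy the one-dimensional condition uniformly. Adding one variable removes the homogeneity assumption. This answers the question of \cite{M16} for every operator.

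Theorem \ref{th:main} is an analogue, for divergent series, of the fundamental principle of Ehrenpreis and Palamodov \cite{E,P}. From that theory we borrow duality, division by the symbol, and H\"ormander's $L^2$ estimates; see \cite{H,Han}. Two ingredients are specific to summability. Watson's lemma takes the place of the density of polynomials, and a Tauberian theorem of Martinet and Ramis \cite{MR} separates the levels inside the space of solutions.

Sections \ref{sec:not} and \ref{sec:sum} fix the notation and recall the facts we need. In Section \ref{sec:int} we represent summable series by measures, and in Section \ref{sec:div} we study division by the symbol. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:CP} deals with the Cauchy problem and with plane waves.

\section{Notation}\label{sec:not}
We write $D_\rho=\{s\in\CC:|s|<\rho\}$, and $S_d(\alpha)$ for the unbounded open sector with bisecting direction $d$ and opening $\alpha$. A \emph{disc-sector} $\hat S_d$ is a set of the form $S_d(\alpha)\cup D_\rho$.

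The coefficients of our series lie in the Banach space $\EE$ of bounded holomorphic functions on a polydisc centred at $0\in\CC^N$. This polydisc is shrunk whenever necessary. We write $f\in\Oo^k(\hat S_d)$ if $f$ is an $\EE$-valued holomorphic function on some disc-sector in the direction $d$ and $\|f(s)\|\le Ce^{B|s|^k}$ there.

Points of $\CC^{1+N}$ are denoted by $x=(\sigma,\zeta)$. Norms of vectors are Euclidean, $z\cdot\zeta=\sum z_j\zeta_j$, and
\[
\langle x\rangle=2+|x|,\qquad W_k(x)=|\sigma|^k+|\zeta|.
\]
Area measure in the $w$-plane is $d^2w$. Measures are complex Borel measures. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Summability, multisummability and moment differentiation}\label{sec:sum}
For a sequence $m$ of positive numbers with $m(0)=1$ we put
\[
\Bo_m\sum_{n\ge0}v_nt^n=\sum_{n\ge0}\frac{v_n}{m(n)}t^n,\qquad
\partial_{m,t}\sum_{n\ge0}\frac{v_n}{m(n)}t^n=\sum_{n\ge0}\frac{v_{n+1}}{m(n)}t^n .
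\]
Thus $\partial_{m,t}\Bo_m=\Bo_m\partial_{\mathbf 1,t}$, where $\mathbf 1=(1)_{n\ge0}$.

\begin{Def}
Let $k>0$ and $\hat v=\sum v_nt^n\in\EE[[t]]$. The series $\hat v$ is of \emph{Gevrey order $1/k$} if $\|v_n\|\le C^{n+1}\Gamma(1+n/k)$. It is the \emph{$k$-asymptotic expansion} of a holomorphic function $v$ on a bounded sector if, on every closed subsector,
\[
\Big\|v(t)-\sum_{j<n}v_jt^j\Big\|\le C^{n+1}\Gamma(1+n/k)|t|^n\qquad(n\ge0).
\]
It is \emph{$k$-summable in a direction $d$} if its Borel transform $\sum v_ns^n/\Gamma(1+n/k)$ belongs to $\Oo^k(\hat S_d)$.
\end{Def}

The following facts are standard; see \cite[Chapters 4--6]{B}. Part (c) is a case of the theory of moment summability, \cite[Theorems 32 and 38]{B}.

\begin{Prop}\label{pr:facts}
Let $k>0$.
\begin{enumerate}
\item[(a)] A series is $k$-summable in a direction $d$ if and only if it is the $k$-asymptotic expansion of a function on a sector bisected by $d$ of opening greater than $\pi/k$.
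\item[(b)] On a sector of opening less than $\pi/k$, every series of Gevrey order $1/k$ is a $k$-asymptotic expansion. A function has the $k$-asymptotic expansion $0$ if and only if it is $O(\exp(-c|t|^{-k}))$ on closed subsectors. Such a function vanishes if the opening exceeds $\pi/k$ (Watson's lemma).
\item[(c)] For $\beta\ge0$, the series $\sum v_nt^n/\Gamma(1+\beta n)$ is $k$-summable in a direction $d$ if and only if $\sum v_ns^n/\Gamma(1+\beta n+n/k)\in\Oo^k(\hat S_d)$.
\end{enumerate}
\end{Prop}

\begin{Def}\label{df:multi}
Let $\mathbf K=(K_1,\dots,K_J)$ with $K_1>\dots>K_J>0$. A multidirection $\mathbf d\in\RR^J$ is \emph{admissible} if $|d_j-d_{j-1}|\le\frac\pi2(1/K_j-1/K_{j-1})$ for $j=2,\dots,J$. Choose $r\in\NN$ with $rK_J>1/2$. A series $\hat u$ is \emph{$\mathbf K$-multisummable in the multidirection $\mathbf d$} if $\hat u(\tau^r)=\hat u_1(\tau)+\dots+\hat u_J(\tau)$, where $\hat u_j$ is $rK_j$-summable in the direction $d_j/r$.
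\end{Def}

By Balser's decomposition theorem this is the usual notion of multisummability, and it does not depend on $r$; see \cite[Chapter 10]{B} and \cite[Chapter 7]{LR}. For $J=1$ it is $K_1$-summability.

Following \cite{IM}, a sequence $m_0$ is said to \emph{preserve summability} if $\Bo_{m_0}$ and its inverse preserve $k$-summability in the direction $d$, for all $k$ and $d$. The main theorem of \cite{IM} is that $([n]_q!)_{n\ge0}$ has this property. We need a ramified version, which follows from the expansions used there. Let $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$ and
\[
\gamma_q(y)=(1-q)^{-y}\frac{(q;q)_\infty}{(q^{1+y};q)_\infty}\qquad(y\ge0).
\]
Then $\gamma_q(n)=[n]_q!$ and $\gamma_0\equiv1$.

\begin{Lem}\label{le:q}
For $q\in[0,1)$ and $r\in\NN$ the sequence $(\gamma_q(n/r))_{n\ge0}$ preserves summability.
\end{Lem}
\begin{proof}
Let $q>0$. Euler's formulas
\[
\frac1{(a;q)_\infty}=\sum_{j\ge0}\frac{a^j}{(q;q)_j},\qquad
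(a;q)_\infty=\sum_{j\ge0}\frac{(-1)^jq^{j(j-1)/2}a^j}{(q;q)_j}\qquad(|a|<1)
\]
give $\gamma_q(y)^{\pm1}=(1-q)^{\mp y}\sum_jc_j^\pm q^{jy}$ with $\sum_j|c_j^\pm|<\infty$. Hence multiplication of the $n$-th coefficient by $\gamma_q(n/r)^{\pm1}$ turns a Borel transform $f(s)$ into $\sum_jc_j^\pm f((1-q)^{\mp1/r}q^{j/r}s)$. Disc-sectors are star-shaped, so this function lies in $\Oo^k(\hat S_d)$ whenever $f$ does.
\end{proof}

\section{Summable series as integrals of exponentials}\label{sec:int}
Throughout, $I\subset\RR/2\pi\ZZ$ is either empty or a closed arc of length less than $2\pi$. For $k>1/2$ let
\[
I(k,d)=\{\theta:|\theta+d|\le\pi/(2k)\}.
\]
For $\eps>0$ we put $F_\eps(\emptyset)=\CC$ and otherwise
\[
F_\eps(I)=\{\sigma\in\CC:\ |\sigma|\le1/\eps\ \text{ or }\ \dist(\arg\sigma,I)\ge\eps\}.
\]
These closed sets increase as $\eps$ decreases.

\begin{Def}
The class $\Mo(k,I)$ consists of the measures $\mu$ on $\CC^{1+N}$ which, for some $\eps>0$, are carried by $F_\eps(I)\times\CC^N$ and satisfy $\int e^{\eps W_k}\,d|\mu|<\infty$. Such a measure \emph{represents} the series $\hat v=\sum v_nt^n$ if
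\[
v_n(z)=\int\sigma^ne^{z\cdot\zeta}\,d\mu(\sigma,\zeta)\qquad(n\ge0,\ |z|\text{ small}).
\]
The space of series represented by measures in $\Mo(k,I)$ is denoted by $\So(k,I)$.
\end{Def}

With a series $\hat v$ we associate the linear functional $T_{\hat v}$ on $\CC[\sigma,\zeta]$ given by $T_{\hat v}(\sigma^n\zeta^\alpha)=\partial_z^\alpha v_n(0)$. Then $\mu$ represents $\hat v$ if and only if $T_{\hat v}(Q)=\int Q\,d\mu$ for all polynomials $Q$.

\begin{Rem}\label{re:stable}
Let $R>0$. For $|y|\le R$ we have $W_k(x+y)\le2^kW_k(x)+C_R$. Also $F_\eps(I)+\overline D_R\subset F_\delta(I)$ for small $\delta$, since a bounded translation changes $\arg\sigma$ by $O(1/|\sigma|)$. Hence $\Mo(k,I)$ is stable under multiplication by Borel functions of polynomial growth, and under moving the mass by a bounded distance.
\end{Rem}

The first lemma is the Cauchy--Heine representation, written with pseudoanalytic extensions as in \cite{D}.

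\begin{Lem}\label{le:rep}
The space $\So(k,\emptyset)$ consists of the series of Gevrey order $1/k$. If $I\ne\emptyset$, then $\So(k,I)$ consists of the $k$-asymptotic expansions of functions holomorphic on a sector containing all directions of $-I$. In particular, for $k>1/2$, $\So(k,I(k,d))$ is the space of series $k$-summable in the direction $d$.
\end{Lem}
\begin{proof}
Let $\mu\in\Mo(k,I)$ represent $\hat v$. Then $\int|\sigma|^ne^{\eps|\zeta|}d|\mu|\le C^{n+1}\Gamma(1+n/k)$, so $\hat v$ is of Gevrey order $1/k$. If $I\neq\emptyset$, then $|1-t\sigma|\ge c$ whenever $\sigma\in F_\eps(I)$, $|t|<\eps/2$ and $\dist(-\arg t,I)<\eps/2$. On this sector the function $\int e^{z\cdot\zeta}(1-t\sigma)^{-1}d\mu$ has the $k$-asymptotic expansion $\hat v$, because its $n$-th remainder is $t^n\int\sigma^ne^{z\cdot\zeta}(1-t\sigma)^{-1}d\mu$.

For the converse, cover a punctured disc by finitely many sectors of opening less than $2\pi$, carrying functions $v^{(a)}$ with the $k$-asymptotic expansion $\hat v$. This is possible by Proposition \ref{pr:facts}(b). If $I\ne\emptyset$, we take the given function as one of the $v^{(a)}$ and keep the other sectors away from a neighbourhood of $-I$. Let $\chi_a(\arg t)$ be a subordinate smooth partition of unity, let $\chi$ be a cut-off function with small support and equal to $1$ near $0$, and put $h=\chi\sum_a\chi_av^{(a)}$.

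The differences of the $v^{(a)}$ are exponentially small, so $\|\dbar h(t)\|\le C\exp(-c|t|^{-k})$. Moreover $\dbar h=0$ when $t$ is small and $\arg t$ is close to $-I$. Since $h$ has the expansion $\hat v$ uniformly in $\arg t$, Stokes' formula gives
\[
v_n=\lim_{\delta\to0}\frac1{2\pi i}\oint_{|t|=\delta}\frac{h(t)}{t^{n+1}}\,dt=-\frac1\pi\int\frac{\dbar h(t)}{t^{n+1}}\,d^2t .
\]
Substituting $\sigma=1/t$ we get $v_n(z)=\int\sigma^ng(\sigma,z)\,d^2\sigma$, where $g(\sigma,\cdot)\in\EE$ vanishes outside some $F_\eps(I)$ and has norm at most $Ce^{-c|\sigma|^k}$.

Expand $g=\sum_\alpha g_\alpha(\sigma)z^\alpha$. Then $|g_\alpha|\le C\rho^{-|\alpha|}e^{-c|\sigma|^k}$ for some $\rho>0$. Fix $\delta<\rho/e$. Let $\pi_\alpha$ be $\alpha!\,\zeta^{-\alpha}$ times the normalised Haar measure on the torus $|\zeta_j|=(\alpha_j+1)/\delta$, $j=1,\dots,N$. Then
\[
\int e^{z\cdot\zeta}d\pi_\alpha=z^\alpha,\qquad \int e^{\delta|\zeta|}d|\pi_\alpha|\le e^N(e\delta)^{|\alpha|}.
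\]
So $\sum_\alpha g_\alpha(\sigma)\,d^2\sigma\otimes\pi_\alpha$ belongs to $\Mo(k,I)$ and represents $\hat v$. The last assertion follows from Proposition \ref{pr:facts}(a).
\end{proof}

Next we state the Tauberian theorem of \cite{MR} in this notation, and recall its proof.

\begin{Lem}\label{le:taub}
If $k'>k>1/2$ and $I=I(k,d)$, then $\So(k,I)\cap\So(k',\emptyset)\subset\So(k',I)$.
\end{Lem}
\begin{proof}
Let $\hat v$ lie in the intersection and put $1/\kappa=1/k-1/k'$. The function $f(s)=\sum v_ns^n/\Gamma(1+n/k)$ is entire, bounded by $Ce^{B|s|^\kappa}$, and belongs to $\Oo^k(\hat S_d)$. For $|\theta|<\pi/2$ and small $s$,
\[
g(s):=\sum_{n\ge0}\frac{\Gamma(1+n/\kappa)}{\Gamma(1+n/k)}v_ns^n=\int_0^{\infty e^{i\theta}}f(sy^{1/\kappa})e^{-y}\,dy .
\]
The integral converges for all $s$ with $\arg s+\theta/\kappa$ close to $d$, and $\sup_{y>0}(B|s|^ky^{k/\kappa}-cy)=O(|s|^{k'})$. Therefore $g\in\Oo^{k'}(\hat S_{d'})$ whenever $|d'-d|\le\pi/(2\kappa)$. By Proposition \ref{pr:facts}(c), $\hat v$ is $k'$-summable in all these directions. By Watson's lemma the sums glue together. They define a function with $k'$-asymptotic expansion $\hat v$ on a sector containing all directions within $\pi/(2\kappa)+\pi/(2k')=\pi/(2k)$ of $d$. Now apply Lemma \ref{le:rep}.
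\end{proof}

The third lemma removes the moment sequence. We put $\So_\beta=\So(1/\beta,\emptyset)$ for $\beta>0$, and $\So_0=\{0\}$.

\begin{Lem}\label{le:moment}
Let $m(n)=\Gamma(1+\beta n)m_0(n)$, where $\beta\ge0$ and $m_0$ preserves summability. Let $K>0$ and assume that $1/k:=\beta+1/K<2$. Then $\Bo_m\hat v$ is $K$-summable in a direction $d$ if and only if $\hat v\in\So_\beta+\So(k,I(k,d))$.
\end{Lem}
\begin{proof}
We may assume that $m_0=\mathbf 1$ and $d=0$. By Lemma \ref{le:rep} we may also assume that $\beta>0$.

($\Leftarrow$) If $\hat v\in\So_\beta$, then $\Bo_m\hat v$ converges. If $\hat v\in\So(k,I(k,0))$, then $\sum v_ns^n/\Gamma(1+n/k)$ lies in $\Oo^k(\hat S_0)\subset\Oo^K(\hat S_0)$, and Proposition \ref{pr:facts}(c) applies.

($\Rightarrow$) Let $\mu\in\Mo(K,I(K,0))$ represent $\Bo_m\hat v$, with $\eps$ so small that $\eps<\pi\beta$ and $\pi/(2k)+\eps<\pi$. The part of $\mu$ over $|\sigma|\le1/\eps$ represents a convergent series, and so contributes an element of $\So_\beta$ to $\hat v$. We may therefore assume that $\pi/(2K)+\eps\le|\arg\sigma|\le\pi$ on the support of $\mu$.

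Put $\theta(\sigma)=0$ if $|\arg\sigma|\ge\pi/(2k)+\eps/2$. Otherwise define $\theta(\sigma)$ by
\[
\arg\sigma+\beta\theta(\sigma)=\pm\big(\pi/(2k)+\eps/2\big),
\]
with the sign of $\arg\sigma$. Then $|\theta(\sigma)|\le\pi/2-\eps/(2\beta)$. For $|\theta|<\pi/2$ we have
\[
\Gamma(1+\beta n)=\int_0^\infty(y^\beta e^{i\beta\theta})^n\exp(i\theta-ye^{i\theta})\,dy .
\]
Hence $\hat v$ is represented by the image of $\exp(i\theta-ye^{i\theta})\,dy\,d\mu$, with $\theta=\theta(\sigma)$, under the map $(y,\sigma,\zeta)\mapsto(y^\beta e^{i\beta\theta}\sigma,\zeta)$. This image is carried by $F_{\eps/2}(I(k,0))\times\CC^N$. Since $\beta k+k/K=1$, we have $|y^\beta\sigma|^k\le y+|\sigma|^K$. As $\cos\theta(\sigma)\ge c$, the image belongs to $\Mo(k,I(k,0))$.
\end{proof}

The last lemma of this section says that a representing measure integrates certain holomorphic functions in a way that depends only on the series. This is where the length of the arc matters.

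\begin{Lem}\label{le:unique}
Let $I=\emptyset$ or $I=I(k,d)$, and let $F=F_\eps(I)$ with $\eps$ small. Let $\mu$ be carried by $F\times\CC^N$, with $\int e^{aW_k}d|\mu|<\infty$ for some $a>0$, and suppose that $\int Q\,d\mu=0$ for all polynomials $Q$. If $H$ is holomorphic on $\{\dist(\sigma,F)<1\}\times\CC^N$ and $|H|\le Ce^{aW_k/2}$, then $\int H\,d\mu=0$.
\end{Lem}
\begin{proof}
Write $H=\sum_\alpha H_\alpha(\sigma)\zeta^\alpha$. Cauchy's inequalities give $|H_\alpha(\sigma)\zeta^\alpha|\le C2^{-|\alpha|}e^{aW_k}$, so we may integrate term by term. Fix $\alpha$ and let $\mu_\alpha$ be the projection of $\zeta^\alpha\mu$ to the $\sigma$-plane. It is carried by $F$, its moments vanish, and $\int e^{a|\sigma|^k}d|\mu_\alpha|<\infty$. Also $|H_\alpha|\le Ce^{a|\sigma|^k/2}$.

The Cauchy transform $\Phi$ of $\mu_\alpha$ is locally integrable and satisfies $\dbar\Phi=\mu_\alpha$. Because the moments vanish,
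\[
\Phi(\sigma)=\frac1\pi\int\frac{d\mu_\alpha(y)}{\sigma-y}=\frac1{\pi\sigma^n}\int\frac{y^n\,d\mu_\alpha(y)}{\sigma-y}\qquad(n\ge0).
\]
We have $\int|y|^nd|\mu_\alpha|\le C(n/(aek))^{n/k}$. Taking $n=\lfloor akR^k\rfloor$ we obtain, for $R\ge1$,
\begin{equation}\label{eq:annulus}
\int_{R\le|\sigma|\le R+1}|\Phi|\,d^2\sigma\le CRe^{-aR^k}.
\end{equation}
The same choice with $R=|\sigma|$ gives $|\Phi(\sigma)|\le Ce^{-a|\sigma|^k}$ when $\dist(\sigma,F)\ge1$. If $I\ne\emptyset$, then $\CC\setminus F$ is a sector at infinity of opening greater than $\pi/k$, and Watson's lemma shows that $\Phi=0$ there. So in both cases $\Phi$ is supported in $F$.

Let $\chi_R$ be a cut-off function equal to $1$ for $|\sigma|\le R$ and to $0$ for $|\sigma|\ge R+1$, with gradient bounded independently of $R$. Since $H_\alpha$ is holomorphic near $F$,
\[
\int\chi_RH_\alpha\,d\mu_\alpha=-\int\Phi H_\alpha\,\dbar\chi_R\,d^2\sigma .
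\]
By \eqref{eq:annulus} the right-hand side tends to $0$ as $R\to\infty$. Hence $\int H_\alpha\,d\mu_\alpha=0$.
\end{proof}

\section{Division by the symbol}\label{sec:div}
In this section $\tP(\sigma,\zeta)$ is any non-constant polynomial. We abbreviate $\tP(\partial_{\mathbf 1,t},\partial_z)\hat v$ to $\tP\hat v$. Then $T_{\tP\hat v}(Q)=T_{\hat v}(\tP Q)$, so this operator maps each $\So(k,I)$ into itself.

Fix a unit vector $\ee\in\CC^{1+N}$ such that the leading coefficient of the polynomial $w\mapsto\tP(x+w\ee)$ is a non-zero constant, and let $M$ be its degree in $w$. Any $\ee$ at which the principal part of $\tP$ does not vanish will do. If $\tP$ is monic in $\sigma$, we take $\ee=(1,0,\dots,0)$. Let $\partial_\ee$ be the holomorphic derivative along $\ee$.

For $0\le l<M$, let $V_l$ be the union of the zero sets of those irreducible factors of $\tP$ whose multiplicity exceeds $l$. Thus $V_0=\{\tP=0\}$, and the other $V_l$ are empty if $\tP$ has no multiple factors. For every polynomial $Q$,
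\begin{equation}\label{eq:noether}
\partial_\ee^l(\tP Q)=0\quad\text{on }V_l .
\end{equation}

We shall use an elementary observation.
\begin{itemize}
\item[$(*)$] If $h(w)$ is a polynomial of degree $M$ with leading coefficient $h_M$, and $\eta>0$, then $|h|\ge|h_M|(\eta/2)^M$ on at least one of the circles $|w|=\rho\eta$, $\rho=1,\dots,M+1$.
\end{itemize}
Indeed, each root lies at distance less than $\eta/2$ from at most one of these circles. Consequently the functions
\[
\Theta_\rho(x)=\min_{|w|=\rho}|\tP(x+w\ee)|,\qquad\rho=1,\dots,M+1,
\]
satisfy $\max_\rho\Theta_\rho\ge2b$ for some constant $b>0$. They are locally Lipschitz, with gradients bounded by $C\langle x\rangle^C$.

\begin{Lem}\label{le:onto}
The operator $\tP$ maps $\So(k,I)$ onto itself, for all $k$ and $I$.
\end{Lem}
\begin{proof}
Let $\mu\in\Mo(k,I)$, and let $\rho(x)$ be the least $\rho$ with $\Theta_\rho(x)\ge2b$. Define $\mu'$ by
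\[
\int f\,d\mu'=\int\Big(\frac1{2\pi i}\oint_{|w|=\rho(x)}\frac{f(x+w\ee)}{\tP(x+w\ee)}\frac{dw}w\Big)d\mu(x).
\]
By Remark \ref{re:stable}, $\mu'\in\Mo(k,I)$. By Cauchy's formula, $\int\tP Q\,d\mu'=\int Q\,d\mu$ for all polynomials $Q$.
\end{proof}

\begin{Lem}\label{le:split}
Let $k_1>\dots>k_J>1/2$ and $I_j=I(k_j,d_j)$, with $I_1\subset\dots\subset I_J$. We allow an additional index $j=0$, with $k_0>k_1$ and $I_0=\emptyset$. If $\hat v\in\sum_j\So(k_j,I_j)$ and $\tP\hat v=0$, then $\hat v=\sum_j\hat v_j$ with $\hat v_j\in\So(k_j,I_j)$ and $\tP\hat v_j=0$ for every $j$.
\end{Lem}
\begin{proof}
We use induction on the number of indices, the case of one index being trivial. Take any decomposition $\hat v=\sum_j\hat v_j$. The series
\[
\hat f=\tP\hat v_J=-\sum_{j<J}\tP\hat v_j
\]
lies in $\So(k_J,I_J)\cap\So(k_{J-1},\emptyset)$. By Lemma \ref{le:taub} it lies in $\So(k_{J-1},I_J)$. By Lemma \ref{le:onto}, $\hat f=\tP\hat g$ for some
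\[
\hat g\in\So(k_{J-1},I_J)\subset\So(k_J,I_J)\cap\So(k_{J-1},I_{J-1}).
\]
Replace $\hat v_J$ by $\hat v_J-\hat g$ and $\hat v_{J-1}$ by $\hat v_{J-1}+\hat g$. The last term is now annihilated by $\tP$. So is the sum of the others, to which the induction hypothesis applies.
\end{proof}

For a polynomial $Q$ we define holomorphic functions on the open set $\{\Theta_\rho>0\}$ by
\[
H_\rho(x)=\frac1{2\pi i}\oint_{|w|=\rho}\frac{Q(x+w\ee)}{\tP(x+w\ee)}\frac{dw}w,\qquad G_\rho=Q-\tP H_\rho .
\]
They are a local quotient and a local remainder. We also put
\[
N_Q(x)=\max_l\ \sup\{|\partial_\ee^lQ(y)|:\ y\in V_l,\ |y-x|\le M+2\},
\]
with $\sup\emptyset=0$. The next estimate is of a type familiar from \cite{E,P}.

\begin{Lem}\label{le:local}
There is $C$, independent of $Q$, such that
\[
|G_\rho(x)|+|H_\rho(x)-H_{\rho'}(x)|\le C\langle x\rangle^CN_Q(x)
\]
whenever $\Theta_\rho(x)\ge b$ and $\Theta_{\rho'}(x)\ge b$.
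\end{Lem}
\begin{proof}
Both $\Theta_\rho$ and $\Theta_{\rho'}$ are positive on a ball $U$ with centre $x$ and radius $\eta=C^{-1}\langle x\rangle^{-C}\le1$. Let $\Delta(y)$ be the discriminant with respect to $w$ of $P_*(y+w\ee)$, where $P_*$ is the square-free part of $\tP$. The leading coefficient of $P_*(y+w\ee)$ is constant, so $\Delta$ is a non-zero polynomial.

Take $y\in U$ with $\Delta(y)\ne0$. Let $w_a$ be the distinct roots of $\tP(y+w\ee)$ and $n_a$ their multiplicities. Exactly one irreducible factor of $\tP$ vanishes at $y+w_a\ee$, and its multiplicity is $n_a$. Hence $y+w_a\ee\in V_l$ for $l<n_a$. Let $\delta(y)$ be the minimum of $1$ and the distances between these roots. All roots are bounded by $C\langle x\rangle^C$, so $|\Delta(y)|\le C\langle x\rangle^C\delta(y)$.

By Cauchy's formula,
\[
G_\rho(y)=\frac1{2\pi i}\oint_{|w|=\rho}\frac{Q(y+w\ee)}{\tP(y+w\ee)}\cdot\frac{\tP(y+w\ee)-\tP(y)}{w}\,dw .
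\]
This is a sum of residues at the roots with $|w_a|<\rho$. Up to sign, $H_\rho(y)-H_{\rho'}(y)$ is a sum of residues at the roots between the two circles, where $|w_a|\ge1$. By Leibniz' rule each of these residues has the form
\[
\sum_{l<n_a}c_{al}\,\partial_\ee^lQ(y+w_a\ee),\qquad|c_{al}|\le C\langle x\rangle^C\delta(y)^{-M}.
\]
Therefore, for $g=G_\rho$ and for $g=H_\rho-H_{\rho'}$, we have $|\Delta^Mg|\le C\langle x\rangle^CN_Q(x)$ on $U$. The bound extends to the zeros of $\Delta$ by continuity.

Finally, fix a unit vector $\ee'$ at which the principal part of $\Delta$ does not vanish. By $(*)$ there is a circle in $U$ with centre $x$, on the complex line $x+\CC\ee'$, on which $|\Delta|\ge c\eta^{\deg\Delta}$. The maximum principle for $g$ on this line completes the proof.
\end{proof}

For a polynomial $Q$ we introduce the seminorm
\[
\|Q\|_{k,I,\delta}=\max_l\ \sup\big\{|\partial_\ee^lQ(x)|\,e^{-\delta W_k(x)}:\ x\in V_l,\ \sigma\in F_\delta(I)\big\}.
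\]
It increases as $\delta$ decreases.

\begin{Prop}\label{pr:estimate}
Let $I=\emptyset$ or $I=I(k,d)$. If $\hat v\in\So(k,I)$ and $\tP\hat v=0$, then there are $\delta,C>0$ such that $|T_{\hat v}(Q)|\le C\|Q\|_{k,I,\delta}$ for all polynomials $Q$.
\end{Prop}
\begin{proof}
Let $\mu$ represent $\hat v$, be carried by $F\times\CC^N$ with $F=F_\eps(I)$ and $\eps$ small, and satisfy $\int e^{\eps W_k}d|\mu|<\infty$. Put
\[
\Omega=\{\dist(\sigma,F)<2\}\times\CC^N,\qquad\Omega'=\{\dist(\sigma,F)<1\}\times\CC^N .
\]
Choose $\delta$ so small that $4^{k+1}\delta\le\eps/4$ and that the $(M+2)$-neighbourhood of $\Omega$ lies in $F_\delta(I)\times\CC^N$. Write $\|Q\|=\|Q\|_{k,I,\delta}$. By Remark \ref{re:stable},
\[
N_Q\le C\|Q\|\exp(2^k\delta W_k)\quad\text{on }\Omega .
\]

We first patch the local quotients. Let $\vartheta\colon[0,\infty)\to[0,1]$ be a Lipschitz function equal to $0$ on $[0,b]$ and to $1$ on $[2b,\infty)$. The functions $\chi_\rho=\vartheta(\Theta_\rho)/\sum_{\rho'}\vartheta(\Theta_{\rho'})$ form a partition of unity. Their gradients are bounded by $C\langle x\rangle^C$, and $\Theta_\rho\ge b$ on the support of $\chi_\rho$. Put
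\[
H^0=\sum_\rho\chi_\rho H_\rho,\qquad G^0=\sum_\rho\chi_\rho G_\rho=Q-\tP H^0 .
\]
At almost every $x$ we have $\dbar H^0=\sum_\rho(H_\rho-H_{\rho'})\dbar\chi_\rho$, for any $\rho'$ with $\Theta_{\rho'}(x)\ge b$. So Lemma \ref{le:local} gives
\[
|G^0|+|\dbar H^0|\le C\langle x\rangle^C\|Q\|\exp(2^k\delta W_k)\quad\text{on }\Omega .
\]

We now correct $H^0$ to a holomorphic function. The set $\Omega$ is pseudoconvex and $\phi=2^{k+2}\delta W_k$ is plurisubharmonic. By H\"ormander's theorem \cite[Theorem 4.4.2]{H} there is a function $h$ on $\Omega$ with $\dbar h=\dbar H^0$ and
\[
\int_\Omega|h|^2e^{-\phi}(1+|x|^2)^{-2}\le\int_\Omega|\dbar H^0|^2e^{-\phi}\le C\|Q\|^2 ,
\]
the integrals being taken with respect to Lebesgue measure. Then $H=H^0-h$ and $G=G^0+\tP h$ are holomorphic on $\Omega$, and $Q=G+\tP H$. We have $\int_\Omega|G|^2e^{-2\phi}\le C\|Q\|^2$. Since $H^0$ has polynomial growth, $\int_\Omega|H|^2e^{-2\phi}$ is finite. The mean value inequality on unit balls and the choice of $\delta$ yield
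\[
|G|\le C\|Q\|e^{\eps W_k/4},\qquad|H|\le C_Qe^{\eps W_k/4}\qquad\text{on }\Omega',
\]
where only $C_Q$ depends on $Q$.

Since $\tP\hat v=0$, the measure $\tP\mu$ annihilates all polynomials. Lemma \ref{le:unique} with $a=\eps/2$ shows that $\int H\tP\,d\mu=0$. Hence
\[
|T_{\hat v}(Q)|=\Big|\int G\,d\mu\Big|\le C\|Q\| .\qedhere
\]
\end{proof}

\section{The main result}\label{sec:main}
Let $P(\lambda,\zeta)$ be any non-constant polynomial on $\CC^{1+N}$, and let $m$ be given by \eqref{eq:m}. Fix levels $K_1>\dots>K_J>0$, an admissible multidirection $\mathbf d$, and an integer $r$ with $2r>\beta+1/K_J$. We set
\[
\tP(\sigma,\zeta)=P(\sigma^r,\zeta),\qquad k_j=\frac r{\beta+1/K_j},\qquad I_j=I(k_j,d_j/r)\qquad(j=1,\dots,J).
\]
If $\beta>0$, the index $j$ also takes the value $0$, with $k_0=r/\beta$ and $I_0=\emptyset$. Note that $k_J>1/2$, and that admissibility implies $I_1\subset\dots\subset I_J$. The vector $\ee$, the varieties $V_l$ and the seminorms are those attached to $\tP$ in Section \ref{sec:div}.

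\begin{Thm}[The main theorem]\label{th:main}
Let $\hat u=\sum_{n\ge0}v_n(z)t^n/m(n)\in\EE[[t]]$. Put $v_{n/r}=0$ when $r$ does not divide $n$, and define a linear functional on $\CC[\sigma,\zeta]$ by $T(\sigma^n\zeta^\alpha)=\partial_z^\alpha v_{n/r}(0)$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The series $\hat u$ satisfies $P(\partial_{m,t},\partial_z)\hat u=0$ and is $\mathbf K$-multisummable in the multidirection $\mathbf d$.
\item[(ii)] There are measures $\mu_{jl}\in\Mo(k_j,I_j)$, with $\mu_{jl}$ carried by $V_l$, such that for all $n\ge0$ and all $z$ near the origin
\begin{equation}\label{eq:rep}
v_{n/r}(z)=\sum_{j,l}\int_{V_l}\partial_\ee^l\big(\sigma^ne^{z\cdot\zeta}\big)\,d\mu_{jl}(\sigma,\zeta).
\end{equation}
\item[(iii)] There are $\delta,C>0$ such that $|T(Q)|\le C\max_j\|Q\|_{k_j,I_j,\delta}$ for every polynomial $Q$.
\end{enumerate}
\end{Thm}
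\begin{proof}
Put $\hat v(\tau)=\sum_nv_{n/r}\tau^n$ and $m_r(n)=\Gamma(1+\beta n/r)\gamma_q(n/r)$. Then $T=T_{\hat v}$ and $\hat u(\tau^r)=\Bo_{m_r}\hat v$. The equation $P(\partial_{m,t},\partial_z)\hat u=0$ is equivalent to $\tP\hat v=0$. By Lemma \ref{le:q} we may apply Lemma \ref{le:moment} with $\beta/r$, $rK_j$ and $d_j/r$ in place of $\beta$, $K$ and $d$. In view of Definition \ref{df:multi}, condition (i) is therefore equivalent to
\begin{equation}\label{eq:reduced}
\hat v\in\sum_j\So(k_j,I_j)\qquad\text{and}\qquad\tP\hat v=0 .
\end{equation}

(i)$\Rightarrow$(iii). By Lemma \ref{le:split}, $\hat v$ is a sum of series $\hat v_j\in\So(k_j,I_j)$ with $\tP\hat v_j=0$. Apply Proposition \ref{pr:estimate} to each of them and take the smallest $\delta$.

(iii)$\Rightarrow$(ii). Let $X_{jl}=V_l\cap(F_\delta(I_j)\times\CC^N)$. The map
\[
Q\mapsto\big(e^{-\delta W_{k_j}}\partial_\ee^lQ\big)_{j,l}
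\]
takes polynomials into the direct sum of the spaces $C_0(X_{jl})$ of continuous functions vanishing at infinity. By (iii), $T$ induces a bounded functional on its image. The theorems of Hahn--Banach and Riesz give finite measures $\kappa_{jl}$ on $X_{jl}$ such that, with $\mu_{jl}=e^{-\delta W_{k_j}}\kappa_{jl}$,
\begin{equation}\label{eq:T}
T(Q)=\sum_{j,l}\int\partial_\ee^lQ\,d\mu_{jl}.
\end{equation}
Clearly $\mu_{jl}\in\Mo(k_j,I_j)$. Expansion in powers of $z$ shows that \eqref{eq:T} is equivalent to \eqref{eq:rep}.

(ii)$\Rightarrow$(i). By \eqref{eq:T} and \eqref{eq:noether}, $T(\tP Q)=0$ for all $Q$, that is, $\tP\hat v=0$. By Remark \ref{re:stable} and the formula
\[
\partial_\ee^lQ(x)=\frac{l!}{2\pi i}\oint_{|w|=1}Q(x+w\ee)\frac{dw}{w^{l+1}},
\]
the functional $Q\mapsto\int\partial_\ee^lQ\,d\mu_{jl}$ is integration against a measure in $\Mo(k_j,I_j)$. Hence \eqref{eq:reduced} holds.
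\end{proof}

\begin{Rem}
If $J=1$, the factor $[n]_q!$ in \eqref{eq:m} may be replaced by any sequence preserving summability. Such a factor affects neither the summability of $\hat u$ nor the equation for the coefficients $v_n$.
\end{Rem}

\begin{Rem}
Let $\partial_{m,t}=\partial_t$ and $r=1$, and suppose that $P$ has no multiple factors. Then the sum of $\hat u$ is $\sum_j\int e^{t\sigma+z\cdot\zeta}d\mu_{j0}$. Indeed, the term $j=0$ is holomorphic at $t=0$. For $j\ge1$, $\operatorname{Re}(t\sigma)$ is bounded above on the support of $\mu_{j0}$ when $t$ lies in a bounded sector around $d_j$ of opening slightly greater than $\pi/K_j$. There the $n$-th $t$-derivative of the integral is bounded by $C^{n+1}\Gamma(1+n+n/K_j)$, so the integral is a $K_j$-sum.
\end{Rem}

The same lemmas give two statements in which no measures appear. We keep the sequence $m_r$ from the proof above.

\begin{Thm}\label{th:split}
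Let $L=P(\partial_{m_r,\tau}^{\,r},\partial_z)$.
\begin{enumerate}
\item[(a)] If $\hat u$ satisfies condition \textup{(i)} of Theorem \ref{th:main}, then $\hat u(\tau^r)=\hat u_1+\dots+\hat u_J$, where $\hat u_j$ is $rK_j$-summable in the direction $d_j/r$ and $L\hat u_j=0$.
\item[(b)] If $\hat f$ is $\mathbf K$-multisummable in the multidirection $\mathbf d$, then the equation $L\hat u=\hat f(\tau^r)$ has a solution which is $r\mathbf K$-multisummable in the multidirection $\mathbf d/r$.
\end{enumerate}
If $\beta+1/K_J<2$, one may take $r=1$, and then $L=P(\partial_{m,t},\partial_z)$.
\end{Thm}
\begin{proof}
We have $L\Bo_{m_r}=\Bo_{m_r}\tP$. For (a), apply Lemma \ref{le:split} to \eqref{eq:reduced}, then apply $\Bo_{m_r}$ and Lemma \ref{le:moment}. The term with $j=0$, if present, is added to the term with $j=1$. For (b), Lemma \ref{le:moment} gives $\hat f(\tau^r)=\Bo_{m_r}\sum_j\hat g_j$ with $\hat g_j\in\So(k_j,I_j)$. Solve $\tP\hat v_j=\hat g_j$ in $\So(k_j,I_j)$ by Lemma \ref{le:onto}, and put $\hat u=\Bo_{m_r}\sum_j\hat v_j$.
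\end{proof}

\section{The Cauchy problem and plane waves}\label{sec:CP}
Theorem \ref{th:main} describes all multisummable solutions, whether or not they are determined by their Cauchy data. If $P$ is monic of degree $p$ in $\lambda$, then \eqref{eq:CP} has a unique formal solution, and the criterion involves only the data.

\begin{Cor}\label{co:CP}
Let $P$ be monic of degree $p$ in $\lambda$. The formal solution of \eqref{eq:CP} is $\mathbf K$-multisummable in the multidirection $\mathbf d$ if and only if there are measures $\mu_{jl}\in\Mo(k_j,I_j)$, carried by $V_l$, such that for $n=0,\dots,rp-1$
\[
\sum_{j,l}\int_{V_l}\partial_\sigma^l(\sigma^n)\,e^{z\cdot\zeta}\,d\mu_{jl}=
\begin{cases}\varphi_{n/r}(z)&\text{if $r$ divides $n$,}\\0&\text{otherwise.}\end{cases}
\]
\end{Cor}
\begin{proof}
Here $\partial_\ee=\partial_\sigma$ and $v_n=\varphi_n$ for $n<p$. Both sides of \eqref{eq:T} vanish on the multiples of $\tP$, which is monic of degree $rp$ in $\sigma$. So \eqref{eq:T} holds as soon as it holds for $Q=\sigma^n\zeta^\alpha$ with $n<rp$.
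\end{proof}

\begin{Ex}
Take $\partial_tu=\partial_z^2u$ with $N=1$, $K_1=1$, $d_1=0$ and $r=2$. Then $k_0=2$, $k_1=1$, $I_1=[-\pi/2,\pi/2]$, and $V_0$ consists of the lines $\sigma=\pm\zeta$. Let $\psi_\pm$ be the integrals of $e^{z\zeta}$ over these lines against $\mu_{00}+\mu_{10}$. The function $\psi_\pm$ continues to a sector around $\pm\RR_+$ with exponential growth of order at most $2$. The two conditions of Corollary \ref{co:CP} read $\psi_++\psi_-=\varphi_0$ and $\psi_+'=\psi_-'$. So $\varphi_0$ continues to both sectors, which is the condition of \cite{LMS}.
\end{Ex}

\begin{Ex}\label{ex:levels}
Take $\partial_tu=\partial_{z_1}\partial_{z_2}u$, $0<\gamma<1$, and
\[
\varphi_0(z)=\int_1^\infty\exp(-y+z_1y-z_2y^\gamma)\,dy .
\]
This datum is not entire, since $\varphi_0(z_1,0)=e^{z_1-1}/(1-z_1)$. The image of $e^{-y}dy$ under $y\mapsto(-y^{1+\gamma},y,-y^\gamma)$ is carried by $V_0$ and belongs to $\Mo(k,I(k,0))$ for $k=1/(1+\gamma)$. By Corollary \ref{co:CP} with $r=1$, the solution is $1/\gamma$-summable in the direction $0$. Its coefficients at $z=0$ are $\frac{(-1)^n}{n!}\int_1^\infty y^{(1+\gamma)n}e^{-y}dy$, so its Gevrey order is exactly $\gamma$. Thus every level greater than $1$ occurs.
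\end{Ex}

We now turn to the problem
\begin{equation}\label{eq:evol}
\partial_{m,t}u=A(\partial_z)u,\qquad u(0,z)=\varphi(z),
\end{equation}
where $A\ne0$ is a homogeneous polynomial of degree $\nu>\beta$. Its formal solution is of Gevrey order $\nu-\beta$, so the natural level is $K=1/(\nu-\beta)$. Fix a direction $d$.

\begin{Def}
Let $\eps>0$ be small and $A(\omega)\ne0$. We denote by $\Wo_\eps(\omega)$ the set of functions $f(\xi)$ holomorphic on the union of $D_\eps$ and the $\nu$ sectors $\{\xi:\xi^\nu/A(\omega)\in S_d(\eps)\}$, such that
\[
|f|\le1\ \text{ on }D_\eps,\qquad|f(\xi)|\le\exp\big(\eps^{-1}|\xi^\nu/A(\omega)|^K\big)\ \text{ on the sectors}.
\]
\end{Def}

This is a uniform version of the condition of \cite{LMS,Miy,IA} for the one-dimensional equation $\partial_{m,t}u=A(\omega)\partial_\xi^\nu u$.

\begin{Thm}\label{th:waves}
The formal solution of \eqref{eq:evol} is $K$-summable in the direction $d$ if and only if, near the origin,
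\begin{equation}\label{eq:waves}
\varphi(z)=\int_Yf_y(\omega_y\cdot z)\,d\mu(y),
\end{equation}
where $\mu$ is a finite complex measure on a measurable space $Y$, the vectors $\omega_y$ and the functions $f_y$ depend measurably on $y$, $|\omega_y|\le1$, $A(\omega_y)\neq0$, and $f_y\in\Wo_\eps(\omega_y)$ with $\eps$ independent of $y$.
\end{Thm}
\begin{proof}
By Lemma \ref{le:q} and Proposition \ref{pr:facts}(c), the solution is $K$-summable in the direction $d$ if and only if
\[
U(s,z)=\sum_{n\ge0}\frac{A(\partial_z)^n\varphi(z)}{(\nu n)!}s^n\in\Oo^K(\hat S_d).
\]

($\Leftarrow$) For the datum $f(\omega\cdot z)$ with $|\omega|\le1$ and $f\in\Wo_\eps(\omega)$, Taylor's formula gives
\[
U(s,z)=\frac1\nu\sum_{\xi^\nu=sA(\omega)}f(\omega\cdot z+\xi).
\]
Let $|z|$ be small compared with $\eps^2$. If $|\xi|\le\eps/2$, which is the case for all small $s$, then $\omega\cdot z+\xi\in D_\eps$. If $|\xi|>\eps/2$ and $s\in S_d(\eps/2)$, then
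\[
(\omega\cdot z+\xi)^\nu/A(\omega)=s(1+\omega\cdot z/\xi)^\nu
\]
lies in $S_d(\eps)$ and has modulus at most $2|s|$. So $U$ is holomorphic and bounded by $\exp(\eps^{-1}|2s|^K)$ on a domain which does not depend on $\omega$ and $f$. It remains to integrate over $Y$.

($\Rightarrow$) It is enough to obtain \eqref{eq:waves} with bounded $\omega_y$, since $(\omega,f(\xi))$ may be replaced by $(\omega/C,f(C\xi))$. After a linear change of variables, the coefficient of $\zeta_1^\nu$ in $A$ equals $1$. Write $\zeta=(\zeta_1,\zeta')$. Below, $\alpha=(\alpha_1,\alpha')$ runs over the multi-indices with $\alpha_1<\nu$, and $l=|\alpha|$. Repeated division by $A$ writes every polynomial uniquely as
\[
Q(\zeta)=\sum_\alpha Q_\alpha(A(\zeta))\,\zeta^\alpha,\qquad Q_\alpha(w)=\sum_nQ_{\alpha n}w^n .
\]
If $Q$ is homogeneous of degree $j$, then $Q_{\alpha n}=0$ unless $l+\nu n=j$.

Let $E$ be the linear functional on $\CC[\zeta]$ which sends a homogeneous polynomial $Q$ of degree $j$ to $Q(\partial_z)\varphi(0)/j!$. Then $E((z\cdot\zeta)^j)$ is the homogeneous part of degree $j$ of $\varphi$; in other words, $\varphi$ is the Fantappi\`e transform of $E$. We shall express $E$ through point evaluations.

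\smallskip
\emph{Step 1: generating functions.} Put $g_\alpha(s)=\sum_nE(A^n\zeta^\alpha)s^n$. Then $g_0(s)=U(s,0)$, and Euler's beta integral gives, for $l\ge1$,
\[
g_\alpha(s)=\frac1{(l-1)!}\int_0^1(1-y)^{l-1}\,\partial_z^\alpha U(sy^\nu,0)\,dy .
\]
By Cauchy's inequalities, all $g_\alpha$ are holomorphic on one disc-sector $\hat S$ in the direction $d$, and $|g_\alpha(s)|\le C^{l+1}e^{B|s|^K}$ there.

\smallskip
\emph{Step 2: near and far singularities.} Choose $\eps_1\in(0,1)$ and a smooth function $\chi$, with $0\le\chi\le1$ and bounded gradient, which is supported in $\hat S$ and equals $1$ on $S_d(\eps_1)\cup D_{\eps_1}$. Let $\Lambda=(l+1)^{1/K}$ and
\[
g_\alpha^{(1)}(s)=\frac1\pi\int_{|\eta|<2\Lambda}\frac{g_\alpha(\eta)\,\dbar\chi(\eta)}{s-\eta}\,d^2\eta,\qquad g_\alpha^{(2)}=\chi g_\alpha-g_\alpha^{(1)} .
\]
Near the origin $g_\alpha=g_\alpha^{(1)}+g_\alpha^{(2)}$. The cut is made at $2\Lambda$ because $e^{B(2\Lambda)^K}$ is only geometric in $l$. Thus $|g^{(1)}_\alpha|\le C^{l+1}$ on $\CC$. The function $g_\alpha^{(2)}$ is holomorphic on $D_{2\Lambda}\cup S_d(\eps_1)$, and
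\begin{equation}\label{eq:g2}
|g_\alpha^{(2)}(s)|\le C^{l+1}e^{B|s|^K}.
\end{equation}

Let $c_{\alpha n}^{(1)}$ and $c_{\alpha n}^{(2)}$ be the Taylor coefficients of $g_\alpha^{(1)}$ and $g_\alpha^{(2)}$. The substitution $w=1/\eta$ gives
\[
c_{\alpha n}^{(1)}=\int w^n\psi_\alpha^{(1)}(w)\,d^2w ,
\]
where $|\psi_\alpha^{(1)}|\le C^{l+1}$, and $\psi_\alpha^{(1)}(w)=0$ unless $0<|w|\le1/\eps_1$ and $1/w\notin S_d(\eps_1)$. Let $\psi_\alpha^{(2)}$ be the indicator function of the annulus $1/(2\Lambda)\le|w|\le1/\Lambda$, divided by its area. Then $\psi^{(2)}_\alpha\le C^{l+1}$ and $Q_{\alpha n}=\int Q_\alpha(w)w^{-n}\psi_\alpha^{(2)}(w)\,d^2w$. Since $E(A^n\zeta^\alpha)=c_{\alpha n}^{(1)}+c_{\alpha n}^{(2)}$, we arrive at
\begin{equation}\label{eq:E}
E(Q)=\sum_\alpha\int Q_\alpha\psi_\alpha^{(1)}\,d^2w+\sum_{\alpha,n}c_{\alpha n}^{(2)}\int Q_\alpha\,w^{-n}\psi_\alpha^{(2)}\,d^2w .
\end{equation}

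\smallskip
\emph{Step 3: an averaged Weil formula} (compare \cite{W}). Define polynomials $h_0,\dots,h_{\nu-1}$ by
\[
\frac{A(\zeta_1,\omega')-A(\omega)}{\zeta_1-\omega_1}=\sum_{a<\nu}h_a(\omega)\zeta_1^a .
\]
Fix $\omega'$. For all but finitely many $w$, the roots $\omega_1$ of $A(\omega_1,\omega')=w$ are simple. At these roots, $Q(\zeta_1,\omega')$ agrees with $\sum_\alpha Q_\alpha(w)\zeta_1^{\alpha_1}\omega'^{\alpha'}$, which has degree less than $\nu$ in $\zeta_1$. Lagrange interpolation therefore gives
\[
\sum_{\alpha'}Q_{(a,\alpha')}(w)\,\omega'^{\alpha'}=\sum_{\omega_1:\,A(\omega)=w}\frac{Q(\omega)h_a(\omega)}{\partial_1A(\omega)}\qquad(a<\nu).
\]
Let $R\ge1$. Let $d\omega$ be the product of $d^2\omega_1$ and the normalised Haar measure on the torus $|\omega_2|=\dots=|\omega_N|=R$. We integrate the last identity against a bounded compactly supported function $\psi(w)$, change variables by $w=A(\omega)$, whose Jacobian is $|\partial_1A|^2$, and take Fourier coefficients on the torus. The result is
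\begin{equation}\label{eq:weil}
\int Q_\alpha\psi\,d^2w=\int Q(\omega)\,b_\alpha(\omega)\,\psi(A(\omega))\,d\omega,\qquad
b_\alpha=h_{\alpha_1}\,\overline{\partial_1A}\ \omega'^{-\alpha'} .
\end{equation}

\smallskip
\emph{Step 4: the superposition.} Consider the series
\begin{equation}\label{eq:super}
\sum_\alpha\int\frac{b_\alpha(\omega)\,\psi_\alpha^{(1)}(A(\omega))}{1-\omega\cdot z}\,d\omega
+\sum_\alpha\int(\omega\cdot z)^l\,g_\alpha^{(2)}\Big(\frac{(\omega\cdot z)^\nu}{A(\omega)}\Big)\,b_\alpha(\omega)\,\psi_\alpha^{(2)}(A(\omega))\,d\omega .
\end{equation}
Apply \eqref{eq:E} and \eqref{eq:weil} to $Q=(z\cdot\zeta)^j$. In the second sum of \eqref{eq:E} only the terms with $l+\nu n=j$ are non-zero. So the homogeneous part of degree $j$ of \eqref{eq:super}, computed term by term, is that of $\varphi$. It remains to check that \eqref{eq:super} has the form \eqref{eq:waves}.

In the first sum the profile is $1/(1-\xi)$, and $1/A(\omega)\notin S_d(\eps_1)$. If $\xi^\nu/A(\omega)\in S_d(\eps_1/2)$, then $|\arg\xi|\ge\eps_1/(4\nu)$. So the profile is bounded by a constant on these sectors and on $D_{1/2}$.

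In the second sum the profile is $f(\xi)=\xi^lg_\alpha^{(2)}(s)$, where $s=\xi^\nu/A(\omega)$ and $1/(2\Lambda)\le|A(\omega)|\le1/\Lambda$. For $|\xi|<1$ we have $|s|<2\Lambda$, so $f$ is holomorphic there and $|f|\le C^{l+1}$ by \eqref{eq:g2}. For every $\xi$ we have $|\xi|^\nu\le|s|/\Lambda$, whence
\[
|\xi|^l\le\Big(\frac{|s|^K}{l+1}\Big)^{l/(\nu K)}\le\exp\Big(\frac{|s|^K}{\nu K}\Big).
\]
Together with \eqref{eq:g2} this bounds $f$ on the sectors $s\in S_d(\eps_1)$.

Thus each profile, divided by $C^{l+1}$, belongs to $\Wo_\eps(\omega)$, with $C$ and $\eps$ independent of $\alpha$, $\omega$ and $R$. All the vectors $\omega$ which occur satisfy $|A(\omega)|\le1/\eps_1$ and have $\omega'$ on the torus. Since $A$ is monic in $\omega_1$, they form a bounded set. On this set $|b_\alpha|\le C_RR^{\nu-l}$. After normalising the profiles, the total mass in \eqref{eq:super} is therefore at most
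\[
C_R\sum_\alpha C^{2(l+1)}R^{\nu-l},
\]
which is finite when $R$ is large. For such $R$ the series \eqref{eq:super} converges uniformly near the origin, equals $\varphi$, and has the required form.
\end{proof}

\begin{Cor}
Let $A$ be any polynomial of degree $\nu>\beta$, and let $A^h(\zeta_0,\zeta)=\zeta_0^\nu A(\zeta/\zeta_0)$. The formal solution of \eqref{eq:evol} is $1/(\nu-\beta)$-summable in a direction $d$ if and only if $e^{z_0}\varphi(z)$ has a representation \eqref{eq:waves} in $\CC^{1+N}$, with $A^h$ in place of $A$.
\end{Cor}
\begin{proof}
We have $A^h(\partial_{z_0},\partial_z)(e^{z_0}\varphi)=e^{z_0}A(\partial_z)\varphi$. So $e^{z_0}\hat u$ is the formal solution for the symbol $A^h$ and the datum $e^{z_0}\varphi$. It is summable exactly when $\hat u$ is.
\end{proof}

\begin{Rem}
For $N\ge2$ it is the plane waves, and not the datum, that must continue. If $A(\omega)=0$, the datum $f(\omega\cdot z)$ gives a solution independent of $t$ for every germ $f$. The same phenomenon occurs for divergent solutions. For the heat equation in $\CC^2$, the data $1/(1-z_1-2iz_2)$ and $1/(1-2z_1-iz_2)$ each have exactly one pole in $\RR^2$, and both solutions diverge. The values of $A(\omega)$ are $-3$ and $3$. Since $U(s,0)=1/(1-sA(\omega))$, the second solution is not $1$-summable in the direction $0$, while the first is, by Theorem \ref{th:waves}.
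\end{Rem}

\end{document}
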